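\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[paper=a4paper, margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\DeclareMathOperator{\str}{star}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newtheorem{theoremM}{Theorem}
\newtheorem{probM}[theoremM]{Problem}

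\begin{document}

\title{Rational ellipticity of almost non-negatively curved GKM$_4$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bott--Grove--Halperin conjecture for GKM$_4$ manifolds: a simply connected GKM$_4$ manifold with an invariant metric of non-negative, or almost non-negative, sectional curvature is rationally elliptic. It has the rational homotopy type and the rational Pontryagin classes of a quotient of a product of spheres by a free linear torus action. The proof shows that the fundamental group of the $2$-complex of the GKM graph is a finite $2$-group without subgroups of index two. We also classify the rationally elliptic GKM$_4$ manifolds up to rational homotopy equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A simply connected closed manifold is rationally elliptic if only finitely many of its homotopy groups are infinite. Homogeneous spaces and biquotients of compact Lie groups have this property, and they are also the main source of metrics of non-negative sectional curvature. This note is concerned with the following problem, for which a positive answer is conjectured~\cite{gr-ha-82}.

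\begin{probM}[Bott, Grove--Halperin]\label{prob:bott}
Let $M$ be a simply connected closed manifold.
\begin{enumerate}[label=(\roman*)]
\item If $M$ has non-negative sectional curvature, is it rationally elliptic?
\item Is the same true in almost non-negative curvature, that is, if $M$ has metrics with $\sec\cdot\diam^2\geq-\delta$ for every $\delta>0$?
\end{enumerate}
\end{probM}

Positive answers are known in the presence of a large isometry group, for instance in cohomogeneity two~\cite{gr-wi-ye-19} and, for item $(i)$, for torus manifolds~\cite{wi-15} and isotropy-maximal torus actions~\cite{es-se-21}. We consider GKM$_4$ manifolds. They are closed orientable manifolds without odd-degree cohomology, with a torus action that has finitely many fixed points, at each of which any four isotropy weights are linearly independent. A torus of rank four can act in this way in arbitrarily high dimension. For this class we answer both items of Problem~\ref{prob:bott} (see Theorem~\ref{thm:bott}).

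\begin{theoremM}\label{thm:A}
For every $n$ there is $\delta(n)>0$ with the following property. Let $M^{2n}$ be a simply connected GKM$_4$ manifold with an invariant metric such that $\sec\cdot\diam^2\geq-\delta(n)$. Then $M$ is rationally elliptic. Moreover, $M$ has the rational homotopy type and the rational Pontryagin classes of a quotient of a product of spheres by a free linear torus action.
\end{theoremM}

The coefficients matter here. We speak of a $\kk$-GKM manifold if $H^{odd}(M;\kk)=0$, and we omit $\kk$ if $\kk=\Z$. Theorem~\ref{thm:A} is proved under the weaker assumption $\kk=\F_2$. No invariant almost complex structure is required, and the stabilizers may be disconnected.

The closest earlier work is that of Goertsches and Wiemeler~\cite{go-wi-22}. They showed that a non-negatively curved $\Q$-GKM$_4$ manifold has the rational cohomology of $B/G$, where $B$ is a non-negatively curved torus manifold and $G$ is a finite group. They proved that $G$ is trivial if there is an invariant almost complex structure, and that it cannot be omitted in general. Their theorem does not give rational ellipticity, because the cohomology of $B/G$ need not be that of an elliptic space (see Remark~\ref{rem:example}). The group $G$ is the fundamental group of the complex $X(\Gamma)$ obtained from the GKM graph $\Gamma$ by filling in its $2$-faces. The curvature is used only to see that $\Gamma$ has \emph{small faces}, meaning that every $2$-face has at most four vertices. We extend this last fact to almost non-negative curvature in Section~\ref{sec:curv}, and we eliminate $G$ by two results. The first is combinatorial (see Theorem~\ref{thm:twogroup}).

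\begin{theoremM}\label{thm:B}
If the graph $\Gamma$ of a $\Q$-GKM$_4$ manifold has small faces, then $\pi_1(X(\Gamma))$ is a finite $2$-group.
\end{theoremM}

The second holds without any condition on the faces (see Theorem~\ref{thm:modp}).

\begin{theoremM}\label{thm:C}
If $p$ is a prime and $\Gamma$ is the graph of an $\F_p$-GKM$_3$ manifold, then $H^1(X(\Gamma);\F_p)=0$.
\end{theoremM}

For integer coefficients and connected stabilizers, the vanishing in Theorem~\ref{thm:C} follows from the acyclicity results of~\cite{ay-ma-25,ay-ma-so-23}. Goertsches and Solomadin~\cite{go-so-25} combined those results with the action of $\pi_1(X(\Gamma))$ on Kuroki's group of axial functions~\cite{ku-19} to extend GKM graphs of complexity one. Our proof of Theorem~\ref{thm:B} uses the dual of this action, together with a parity argument for determinants.

Finally, we remove the finite group from the description of rationally elliptic GKM$_4$ manifolds in~\cite{go-wi-22}. For this, rational coefficients suffice (see Theorem~\ref{thm:class}).

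\begin{theoremM}\label{thm:D}
A simply connected $\Q$-GKM$_4$ manifold with graph $\Gamma$ is rationally elliptic if and only if $\Gamma$ has small faces and $X(\Gamma)$ is simply connected. In this case it satisfies the conclusion of Theorem~\ref{thm:A}. For $\F_2$-GKM$_4$ manifolds the condition on $X(\Gamma)$ is automatic.
\end{theoremM}

We do not settle Problem~\ref{prob:bott} for $\Q$-GKM$_4$ manifolds whose integral cohomology has $2$-torsion, nor for GKM$_3$ manifolds; see Remarks~\ref{rem:example} and~\ref{rem:gkm3}.

\section{Graphs, faces, two-complexes}\label{sec:basic}

In this section we fix notation and collect the standard facts from GKM theory that we need. References are~\cite{gkm-98,gu-za-01} and~\cite[\S\S2,3]{go-wi-22}.

\begin{defn}
Let $\kk$ be $\Z$, $\Q$ or $\F_p$, and let $j\geq 3$. A \emph{$\kk$-GKM$_j$ manifold} is a closed, connected, orientable manifold $M^{2n}$ with a smooth effective action of a torus $T=T^k$ such that
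\begin{enumerate}[label=(\roman*)]
\item $M^T$ is finite and non-empty;
\item at each fixed point, any $j$ or fewer of the $n$ weights are linearly independent over $\Q$;
\item $H^{odd}(M;\kk)=0$.
\end{enumerate}
\end{defn}

By Poincar\'e duality and the universal coefficient theorem, a $\Z$-GKM$_j$ manifold is $\F_p$-GKM$_j$ for every $p$. The $\F_p$-GKM$_j$ manifolds are precisely the $\Q$-GKM$_j$ manifolds without $p$-torsion in their integral cohomology.

The \emph{graph} $\Gamma=\Gamma(M)$ has the fixed points as vertices and the invariant $2$-spheres as edges. It is $n$-valent and has no loops, but it may have multiple edges. A directed edge $e$ goes from $i(e)$ to $t(e)$, its reverse is $\ol e$, and $\str v$ is the set of directed edges starting at $v$. The weight of the sphere $e$ is an element of the character lattice $\Z^k$ of $T$, defined up to sign. We choose representatives $\alpha(e)$ with $\alpha(\ol e)=-\alpha(e)$ and call them \emph{labels}. As the action is effective, the labels at any vertex generate $\Z^k$.

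There are unique bijections $\nabla_e\colon\str i(e)\to\str t(e)$, the \emph{connection}, such that $\nabla_ee=\ol e$ and, for $f\neq e$,
\begin{equation}\label{eq:cong}
\alpha(\nabla_ef)=\eps(e,f)\,\alpha(f)+c(e,f)\,\alpha(e),\qquad \eps(e,f)=\pm1,\quad c(e,f)\in\Z .
\end{equation}
They satisfy $\nabla_{\ol e}=\nabla_e^{-1}$.

\begin{thm}[{\cite{gkm-98}}]\label{thm:gkm}
Let $M$ be a $\Q$-GKM$_j$ manifold and $R=H^*(BT;\Q)$. Restriction to the fixed points identifies $H_T^*(M;\Q)$ with the algebra $H_T^*(\Gamma)$ of all tuples $(r_v)\in\prod_vR$ such that $\alpha(e)$ divides $r_{i(e)}-r_{t(e)}$ for every edge $e$. This algebra is a free $R$-module, and $H^*(M;\Q)=H_T^*(\Gamma)\otimes_R\Q$.
\end{thm}

In particular $\Gamma$ is connected. The total equivariant Pontryagin class restricts to $\prod_{e\in\str v}(1+\alpha(e)^2)$ at $v$, so the labelled graph also determines the rational Pontryagin classes.

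\begin{defn}
Let $e_1,\dots,e_l\in\str v$ be distinct, where $l<j$. Consider the subgraph of all edges whose label lies in the rational span of $\alpha(e_1),\dots,\alpha(e_l)$. Its component through $v$ is the \emph{$l$-face} spanned by $e_1,\dots,e_l$. We denote by $X(\Gamma)$ the cell complex obtained from $\Gamma$ by attaching a disc along each $2$-face.
\end{defn}

By~\eqref{eq:cong}, an $l$-face is $l$-valent and is preserved by the connection along its own edges. Thus a $2$-face is an embedded cycle, and two distinct edges at a vertex lie in exactly one $2$-face.

\begin{lm}\label{lm:mono}
Let $j\geq4$, let $F$ be a $2$-face through $v$, and let $g\in\str v$ be an edge not in $F$. Transporting $g$ once around $F$ with the connection gives $g$ again.
\end{lm}
\begin{proof}
The result lies in the $3$-face spanned by $F$ and $g$, but not in $F$. There is only one such edge at $v$.
\end{proof}

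\section{Faces in almost non-negative curvature}\label{sec:curv}

This section contains the only use of the metric. In non-negative curvature Proposition~\ref{pr:small} below is known~\cite[\S3]{go-wi-22}. In almost non-negative curvature one needs in addition a bound on the area of the faces, which comes from Alexandrov geometry.

\begin{defn}[{\cite{pe-pe-94}}]
A closed subset $E$ of an Alexandrov space $Q$ is \emph{extremal} if the following holds for every $q\in Q\setminus E$: at each local minimum of $d(q,\cdot)|_E$, all directional derivatives of $d(q,\cdot)$ in $Q$ are non-positive.
\end{defn}

\begin{thm}[{\cite{fu-25}}]\label{thm:fujioka}
Let $Q$ be an Alexandrov space of curvature $\geq-1$ and diameter $\leq1$. The $m$-dimensional Hausdorff measure of an $m$-dimensional extremal subset of $Q$ is bounded above by a constant that depends only on $\dim Q$.
\end{thm}

For the subset $Q$ itself this is Bishop's inequality.

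\begin{pr}\label{pr:small}
For every $n$ there is $\delta(n)>0$ such that the graph of any $\Q$-GKM$_3$ manifold $M^{2n}$ with an invariant metric satisfying $\sec\cdot\diam^2\geq-\delta(n)$ has small faces.
\end{pr}
\begin{proof}
Scale the metric so that $\diam M=1$, and suppose that $\sec\geq-\delta$ with $0\leq\delta\leq1$. Let $F$ be a $2$-face, let $H\subset T$ be the subtorus of codimension two annihilated by its labels, and let $N$ be the component of $M^H$ that contains the spheres of $F$. Then $N$ is an orientable, totally geodesic $4$-manifold on which $T$ acts with cohomogeneity two. Put $\ell=|N^T|$. It suffices to show that $\ell\leq4$.

The space $Q=M/T$ is an Alexandrov space of curvature $\geq-1$, diameter $\leq 1$ and dimension $\leq 2n$. Its subset $N/T$ is extremal, by the following argument from~\cite{pe-pe-94}. Let $O$ be an orbit outside $N$, and let $x$ be a local minimum of $d(O,\cdot)|_N$. The initial vector $u$ of a shortest geodesic from $x$ to $O$ is normal to $N$. Each $hu$, $h\in H$, is again such an initial vector, and the average of these vectors is zero because $H$ fixes no non-zero normal vector. So every tangent vector at $x$ makes an angle of at most $\pi/2$ with some $hu$, and the first variation formula applies.

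The inclusion $N/T\to Q$ preserves small distances, since the unique shortest geodesic between two nearby points of $N$ is fixed by $H$. Hence Theorem~\ref{thm:fujioka} gives $\area(N/T)\leq C(n)$ for some constant $C(n)>0$.

Modulo their kernels, the non-trivial slice representations in $N$ are rotations of $\R^2$ by a finite cyclic group, rotations of $\R^3$ about an axis, and the standard representation of $T^2$ on $\C^2$. They are all polar, so $N/T$ is a Riemannian orbifold~\cite{ly-th-10}. It is a compact connected surface with non-empty geodesic boundary, with $\ell$ corners of angle $\pi/2$, and possibly with interior cone points of angle less than $2\pi$. By O'Neill's formula its Gaussian curvature is at least $-\delta$. The Gauss--Bonnet theorem yields
\[
\frac{\pi}{2}\,\ell\leq 2\pi\chi(N/T)+\delta\area(N/T)\leq2\pi+\delta\,C(n).
\]
For $\delta(n)=\min\{1,1/C(n)\}$ this gives $\ell<5$.
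\end{proof}

\section{Fundamental groups for graphs with small faces}\label{sec:group}

In this section we prove Theorem~\ref{thm:B}. Throughout, $\Gamma$ is the graph of a $\Q$-GKM$_4$ manifold $M^{2n}$, it has small faces, and $G=\pi_1(X(\Gamma))$.

\subsection{The universal cover}

The results of this subsection are due to Goertsches and Wiemeler~\cite[\S3]{go-wi-22}. We include short proofs, as we need the covering on the level of $2$-complexes.

For distinct $e,f\in\str v$ let $\tau(e,f)\in\{2,3,4\}$ be the number of vertices of the $2$-face that they span. Since this face is an embedded cycle,
\begin{equation}\label{eq:tau}
\tau(e,f)=2\iff t(e)=t(f),\qquad \tau(e,f)=3\iff t(\nabla_ef)=t(f),
\end{equation}
and $\tau(e,f)=4$ implies $t(\nabla_ef)=t(\nabla_fe)$. Write $e\sim f$ if $e=f$ or $\tau(e,f)\leq3$.

\begin{lm}\label{lm:types}
The relation $\sim$ is an equivalence relation on $\str v$, and $\tau$ is constant on the pairs within each class. The connection preserves $\tau$.
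\end{lm}
\begin{proof}
Let $e,f,g\in\str v$ be distinct, and let $\Theta$ be the $3$-face that they span. Put $f'=\nabla_ef$ and $g'=\nabla_eg$, and let $F'\subset\Theta$ be the $2$-face spanned by $f'$ and $g'$. It differs from the $2$-faces spanned by $e,f$ and by $e,g$.

Suppose that $\tau(e,f)=2$. Then $\nabla_fg=g'$ by Lemma~\ref{lm:mono}, so $\tau(e,g)=\tau(f,g)$ by~\eqref{eq:tau}. This common value is not $3$, since otherwise two different triangles would share the adjacent edges $g$ and $g'$.

Suppose next that $\tau(e,f)=\tau(e,g)=3$. Then $\tau(f,g)\neq2$ by the previous paragraph. Assume that $\tau(f,g)=4$. The edges of $\Theta$ at $t(f)$ are $\ol{f'}$, $\ol f$ and $\nabla_fg$, and the first two span the triangle through $e$ and $f$. Hence $F'$ contains $\nabla_fg$, and likewise $\nabla_gf$. These are adjacent edges of the quadrangle spanned by $f$ and $g$, so $F'$ equals this quadrangle. But the quadrangle does not contain $f'$. Thus $\tau(f,g)=3$, and the first assertion follows.

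Clearly $\tau(\ol e,f')=\tau(e,f)$. It remains to show that $\tau(f',g')=\tau(f,g)$. As we may replace $e$ by $\ol e$, it suffices to do so when $f\sim g$. If also $e\sim f$, this follows from the first assertion applied at $t(e)$. So let $\tau(e,f)=\tau(e,g)=4$, and put $e_f=\nabla_fe$, $e_g=\nabla_ge$. Then $t(f')=t(e_f)$ and $t(g')=t(e_g)$.

If $\tau(f,g)=2$, then $e_f=e_g$ by Lemma~\ref{lm:mono}, and so $\tau(f',g')=2$. If $\tau(f,g)=3$, put $h=\nabla_fg$. Then $\nabla_he_f=e_g$ by Lemma~\ref{lm:mono}. From $h\sim\ol f\not\sim e_f$ we get $\tau(h,e_f)=4$, so $h'=\nabla_{e_f}h$ goes from $t(f')$ to $t(g')$. The edges of $\Theta$ at $t(f')$ are $\ol{f'}$, $\ol{e_f}$ and $h'$, and the first two span the quadrangle through $e$ and $f$. Hence $F'$ contains $h'$, and $\tau(f',g')=3$.
\end{proof}

For $m\geq2$ let $\Sigma^m=S^{2m}/T^m$ be the orbit space of the standard action on $S^{2m}\subset\C^m\times\R$. It is a ball with two vertices, $m$ edges and $m$ facets. Fix a vertex of $\Gamma$, and let $n_1,\dots,n_r$ be the sizes of the equivalence classes in its star. Put $P_i=\Sigma^{n_i}$ if the $i$-th class contains a pair with $\tau=2$, and let $P_i$ be the simplex $\Delta^{n_i}$ otherwise. Let $\Gamma_P$ be the graph formed by the vertices and edges of
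\[
P=P_1\times\dots\times P_r .
\]
Any set of edges at a vertex of $P$ spans a unique face. The $2$-faces define a connection and a function $\tau$ on $\Gamma_P$, for which the conclusions of Lemmas~\ref{lm:mono} and~\ref{lm:types} hold. The $2$-skeleton $X(\Gamma_P)$ of the ball $P$ is simply connected.

\begin{pr}\label{pr:cover}
There is a covering $X(\Gamma_P)\to X(\Gamma)$ that maps cells homeomorphically onto cells and commutes with the connections. Hence $G$ is finite, and it acts on $\Gamma_P$ freely on the vertices, preserving the connection and the labels pulled back from $\Gamma$.
\end{pr}
\begin{proof}
Consider the triples $(u,v,\phi)$, where $u$ and $v$ are vertices of $\Gamma_P$ and $\Gamma$, and $\phi\colon\str u\to\str v$ is a bijection preserving $\tau$. Such triples exist by the choice of $P$. For each $e\in\str u$, join $(u,v,\phi)$ to
\[
\bigl(t(e),\,t(\phi e),\,\nabla_{\phi e}\circ\phi\circ\nabla_e^{-1}\bigr).
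\]
By Lemma~\ref{lm:types} this defines a covering graph of $\Gamma_P$. When $u$ runs once around a $2$-face, $v$ runs once around a $2$-face of the same length. In both graphs the transport around the face fixes the edges outside the face, and it permutes the two remaining edges in a way that depends only on the length. So the triple returns to itself.

As $X(\Gamma_P)$ is simply connected, the covering graph has a section. This section gives a map $\Gamma_P\to\Gamma$ which is bijective on stars, commutes with the connections, and sends $2$-faces isomorphically to $2$-faces. In both graphs the $2$-faces at a vertex correspond to the pairs of edges at that vertex, so the map extends to a covering of the $2$-complexes.
\end{proof}

\subsection{Lattice of labels}

We keep the notation $\alpha$ for the labels pulled back to $\Gamma_P$. The next lemma extends them to a torus of rank $n$, as in~\cite[\S4]{go-wi-22}. The lattice $\Lambda$ is dual to the group of axial functions of~\cite{ku-19}, and the proof by monodromy, as well as the action of the deck transformations, follows~\cite{go-so-25}.

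\begin{lm}\label{lm:lattice}
There are a lattice $\Lambda\cong\Z^n$ with a linear $G$-action, a $G$-invariant epimorphism $\rho\colon\Lambda\to\Z^k$, and elements $\beta(e)=-\beta(\ol e)\in\Lambda$ for the edges $e$ of $\Gamma_P$, such that
\begin{enumerate}[label=(\roman*)]
\item the $\beta(e)$, $e\in\str u$, form a basis of $\Lambda$ for every vertex $u$;
\item $\beta$ satisfies the relations~\eqref{eq:cong}, with the same coefficients as $\alpha$;
\item $\rho(\beta(e))=\alpha(e)$ and $\beta(\gamma e)=\gamma\beta(e)$ for all edges $e$ and all $\gamma\in G$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\Lambda_u$ be the free abelian group on $\str u$, and let $\rho_u\colon\Lambda_u\to\Z^k$ be the epimorphism $e\mapsto\alpha(e)$. Define isomorphisms $\psi_e\colon\Lambda_{t(e)}\to\Lambda_{i(e)}$ by
\[
\psi_e(\ol e)=-e,\qquad\psi_e(\nabla_ef)=\eps(e,f)\,f+c(e,f)\,e\quad(f\neq e).
\]
Then $\rho_{i(e)}\psi_e=\rho_{t(e)}$.

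Let $\psi\colon\Lambda_u\to\Lambda_u$ be the composite of these maps along a path that traverses an edge and returns along it, or that runs once around a $2$-face. By Lemma~\ref{lm:mono}, $\psi$ sends each $g\in\str u$ into the span of $g$ and the at most two edges of the path at $u$. The map $\rho_u$ is injective on this span, and $\rho_u\psi=\rho_u$. Hence $\psi$ is the identity.

Since $X(\Gamma_P)$ is simply connected, the maps $\psi_e$ identify all the $\Lambda_u$ with a single lattice $\Lambda$. Let $\beta(e)$ be the image of $e\in\Lambda_{i(e)}$, and let $\rho$ be induced by the $\rho_u$. The group $G$ preserves $\alpha$ and $\nabla$, so it respects the whole construction.
\end{proof}

For a face $P'$ of $P$, let $\Lambda(P')\subset\Lambda$ be spanned by the $\beta(e)$, where $e$ runs through the edges of $P'$ at one of its vertices. By $(ii)$ it does not depend on the vertex. For each facet $F$ of $P'$ there is a primitive form
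\begin{equation}\label{eq:char}
\lambda_F\in\Lambda(P')^*\quad\text{with}\quad\ker\lambda_F=\Lambda(F),
\end{equation}
unique up to sign. The forms $\lambda_F$ of the facets through a vertex of $P'$ are a basis of $\Lambda(P')^*$. Indeed, up to signs they are dual to the basis given by the edges of $P'$ at this vertex.

\subsection{Proof of Theorem~\ref{thm:B}}

\begin{thm}\label{thm:twogroup}
If the graph $\Gamma$ of a $\Q$-GKM$_4$ manifold has small faces, then $G=\pi_1(X(\Gamma))$ is a finite $2$-group.
\end{thm}
\begin{proof}
The group is finite by Proposition~\ref{pr:cover}. Suppose that $\gamma\in G$ has odd prime order $p$.

We first find an invariant face of a special shape. Each edge of $P$ belongs to one of the factors $P_i$. This partition of the edges is preserved by the connection, and in every star it is the partition into $\sim$-classes. As $\gamma$ preserves $\tau$ and $\nabla$, it permutes the parts. Two vertices have the same $i$-th coordinate if and only if they are joined by a path without edges of the $i$-th part. Therefore $\gamma$ acts on the vertices of $P$ by permuting the factors and applying a bijection to each coordinate.

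On the product of an orbit of $p$ factors, $\gamma$ fixes a vertex, because $\gamma^p=1$. On an invariant factor, either $\gamma$ fixes a vertex, or the factor is a simplex, in which case an orbit of vertices spans an invariant face $\Delta^{p-1}$. Taking the product of these vertices and faces, we obtain an invariant face
\[
P'=(\Delta^{p-1})^s
\]
such that $\gamma$ permutes the vertices of each factor cyclically. Since $\gamma$ fixes no vertex of $P$, we have $s\geq1$.

Index the facets of $P'$ as $F_{i,j}$, with $1\leq i\leq s$ and $j\in\Z/p$, where $i$ is the factor and $\gamma F_{i,j}=F_{i,j+1}$. Choose the signs of the forms~\eqref{eq:char} so that $\gamma\lambda_{F_{i,j}}=\lambda_{F_{i,j+1}}$. These forms define a $\gamma$-equivariant exact sequence
\begin{equation}\label{eq:seq}
0\longrightarrow L\longrightarrow\Z^{sp}\longrightarrow\Lambda(P')^*\longrightarrow0,
\end{equation}
where $L$ has rank $sp-s(p-1)=s$. Let $x_{i,j}\in L^*$ be the restrictions of the coordinate functions.

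For any $j_1,\dots,j_s$, the facets other than $F_{1,j_1},\dots,F_{s,j_s}$ are the facets through a vertex of $P'$, so their forms are a basis of $\Lambda(P')^*$. Equivalently, $x_{1,j_1},\dots,x_{s,j_s}$ is a basis of the lattice $L^*$. Put $y_i=\sum_jx_{i,j}$. Computing determinants in a fixed basis of $L^*$, we find that
\[
\det(y_1,\dots,y_s)=\sum_{j_1,\dots,j_s}\det(x_{1,j_1},\dots,x_{s,j_s})
\]
is a sum of $p^s$ terms $\pm1$. It is odd, and in particular not zero. So the $\gamma$-invariant elements $y_1,\dots,y_s$ are a basis of $L^*\otimes\Q$, and $\gamma$ acts trivially on $L$.

The invariants of $\gamma$ in $\Q^{sp}$ have dimension $s$, and taking invariants is exact over $\Q$. By~\eqref{eq:seq}, there is therefore no non-zero $\gamma$-invariant linear form on $\Lambda(P')$. But the $k$ components of $\rho$ are invariant linear forms. They do not all vanish on $\Lambda(P')$, since $\rho(\beta(e))=\alpha(e)\neq0$ for any edge $e$ of $P'$. This is a contradiction.
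\end{proof}

\section{First cohomology of the two-complex}\label{sec:modp}

In this section we prove Theorem~\ref{thm:C}. As in~\cite{ay-ma-25,ay-ma-so-23}, the vanishing comes from the lowest degree of an Atiyah--Bredon sequence. To allow disconnected stabilizers, we use the sequence of the maximal $p$-torus in $T$, and argue by induction over its fixed point sets. All cohomology in this section has coefficients in $\F_p$.

\subsection{Fixed point sets of $p$-tori}

Let $M$ be an $\F_p$-GKM$_3$ manifold, and let $A\cong(\Z/p)^k$ be the group of all $a\in T$ with $a^p=1$. Denote by $Y_i$ the union of the $A$-orbits with at most $p^i$ elements.

\begin{lm}\label{lm:smith}
Let $A'\subset A$ be a subgroup and $N$ a component of $M^{A'}$. Then $N$ is an $\F_p$-GKM$_3$ manifold for a quotient of $T$, and $X(\Gamma(N))$ is a non-empty connected subcomplex of $X(\Gamma(M))$.
\end{lm}
\begin{proof}
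The Smith inequality gives
\[
\dim H^*(M^{A'})\leq\dim H^*(M)=\chi(M)=|M^T|=\chi(M^{A'}).
\]
Hence $H^{odd}(N)=0$ and $|N^T|=\chi(N)>0$. The manifold $N$ is orientable: for $p=2$ because $H^1(N)=0$, and for odd $p$ because its normal bundle admits a complex structure. Its weights are among those of $M$. Finally, a $2$-face of $\Gamma(N)$ is a cycle contained in a $2$-face of $\Gamma(M)$, and hence equal to it.
\end{proof}

\begin{thm}[{\cite[\S8]{al-fr-pu-21}}]\label{thm:afp}
Let $A=(\Z/p)^k$ act smoothly on a closed manifold $M$, and suppose that $H_A^*(M)\to H^*(M)$ is surjective, so that $H_A^*(M)$ is free over $H^*(BA)$. Then the sequence
\[
0\to H_A^*(M)\to H_A^*(Y_0)\to H_A^{*+1}(Y_1,Y_0)\to H_A^{*+2}(Y_2,Y_1)\to\cdots,
\]
given by restriction and the connecting homomorphisms, is exact.
\end{thm}

\begin{lm}\label{lm:ab}
Let $M$ be an $\F_p$-GKM$_3$ manifold. A class in $H_A^1(Y_2)$ that vanishes on $Y_0$ also vanishes on $Y_1$.
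\end{lm}
\begin{proof}
Since $H^{odd}(M)=0$, the map $H_T^*(M)\to H^*(M)$ is surjective. It factors through $H_A^*(M)$, so Theorem~\ref{thm:afp} applies. Lift the given class to $H_A^1(Y_2,Y_0)$. The restriction of the lift to $H_A^1(Y_1,Y_0)$ maps to zero in $H_A^2(Y_2,Y_1)$, by the sequence of the triple. It therefore comes from $H_A^0(Y_0)$, and so it maps to zero in $H_A^1(Y_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

\begin{thm}\label{thm:modp}
If $\Gamma$ is the graph of an $\F_p$-GKM$_3$ manifold $M^{2n}$, then $H^1(X(\Gamma);\F_p)=0$.
\end{thm}
\begin{proof}
We use induction on $n$. For $n\leq2$ the complex is a point, an interval or a disc. Let $n\geq3$, so that $k\geq3$, and let $E\to X(\Gamma)$ be a principal $\Z/p$-bundle. It suffices to show that $E$ is trivial over $\Gamma$.

Let $\mathcal N$ be the finite set of all components of the sets $M^{A'}$, where $A'\subset A$ has index at most $p^2$. Their union is $Y_2$. Such a group $A'$ is non-trivial, so each $N\in\mathcal N$ has smaller dimension than $M$. By Lemma~\ref{lm:smith} and induction, $E$ is trivial over the connected complex $X(\Gamma(N))$. Thus $\Z/p$ acts simply transitively on the set $S(N)$ of sections of $E$ over this complex. For $N'\subset N$ in $\mathcal N$, the restriction $S(N)\to S(N')$ is an equivariant bijection.

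We use these sets to build a bundle over $Y_2$. For $x\in Y_2$ let $N(x)$ be the component of $M^{A_x}$ through $x$. It is the smallest member of $\mathcal N$ containing $x$. Put
\[
E'=\{(x,s)\mid x\in Y_2,\ s\in S(N(x))\}.
\]
Let $U_x\subset Y_2$ be the complement of the members of $\mathcal N$ that do not contain $x$. This is an open neighbourhood of $x$, and $N(x)\subset N(y)$ for all $y\in U_x$. So restriction of sections identifies the part of $E'$ over $U_x$ with $U_x\times S(N(x))$. The transition map between $U_x$ and $U_{x'}$ at a point $y$ is the bijection
\[
S(N(x))\longleftarrow S(N(y))\longrightarrow S(N(x')).
\]
It does not change if $y$ is replaced by a nearby point $y'$, because then $N(y)\subset N(y')$. Hence $E'\to Y_2$ is a principal $\Z/p$-bundle, and over each $N\in\mathcal N$ it is the product $N\times S(N)$.

The members of $\mathcal N$ are $T$-invariant, so $A$ acts on $E'$ by $a(x,s)=(ax,s)$. Thus $E'$ defines a class in $H_A^1(Y_2)$. This class vanishes on $Y_0$, which is a disjoint union of members of $\mathcal N$. By Lemma~\ref{lm:ab} it vanishes on $Y_1$. In particular $E'$ is trivial over $Y_1$.

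The sphere of an edge $e$ is fixed by $A\cap\ker\alpha(e)$, which has index at most $p$ in $A$. So it lies in some $N\in\mathcal N$ with $N\subset Y_1$. Embed $\Gamma$ in $Y_1$ by choosing a meridian in each sphere. At a vertex $v$, evaluation of sections identifies the fibres $E'_v=S(N(v))$ and $E_v$. These identifications respect the transport along $e$, which in both bundles is given by the sections in $S(N)$. Hence $E|_\Gamma\cong E'|_\Gamma$ is trivial.
\end{proof}

\section{Rationally elliptic GKM$_4$ manifolds}\label{sec:ell}

In this section we prove Theorems~\ref{thm:A} and~\ref{thm:D}. By a \emph{sphere quotient} we mean a quotient of a product of spheres of dimension at least three by a free linear action of a (possibly trivial) torus. Sphere quotients are simply connected and rationally elliptic, by the long exact homotopy sequence.

\subsection{Models and complete intersections}

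\begin{thm}[{\cite{ha-77}}]\label{thm:halperin}
Let $B$ be a simply connected, rationally elliptic, closed manifold with $\chi(B)>0$. Then $H^*(B;\Q)=\Q[z_1,\dots,z_l]/(f_1,\dots,f_l)$, where the $z_i$ have even degree and the $f_i$ form a homogeneous regular sequence.
\end{thm}

If a simply connected space has such a cohomology ring, then the Koszul complex of $f_1,\dots,f_l$ is a Sullivan model for it: send the $z_i$ to representing cocycles, and the odd generators to primitives of the $f_i$. Consequently, an isomorphism between the cohomology rings of two such spaces is induced by an equivalence of their rationalizations.

The following is the construction of Davis and Januszkiewicz~\cite{da-ja-91}, applied as in~\cite[\S5]{go-wi-22}.

\begin{lm}\label{lm:model}
Let $\Gamma$ be the graph of a $\Q$-GKM$_4$ manifold $M$. Suppose that $\Gamma$ has small faces and that $X(\Gamma)$ is simply connected. Then there are a sphere quotient $B$ with $\chi(B)>0$ and a ring isomorphism $H^*(M;\Q)\cong H^*(B;\Q)$ that preserves the Pontryagin classes. If $M$ is simply connected, the isomorphism is induced by a rational homotopy equivalence.
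\end{lm}
\begin{proof}
By Proposition~\ref{pr:cover} we have $\Gamma=\Gamma_P$. Let $Z$ be the product of the spheres $S^{2n_i+1}\subset\C^{n_i+1}$ for the factors $\Delta^{n_i}$ of $P$, and of the spheres $S^{2n_i}\subset\C^{n_i}\times\R$ for the factors $\Sigma^{n_i}$. The complex coordinates correspond to the $m$ facets of $P$, and the coordinatewise action of $T^m$ has orbit space $P$. The stabilizer of a point of $Z$ is the product of the circles of those facets that contain its image.

The forms~\eqref{eq:char} for $P'=P$ define an epimorphism $\Z^m\to\Lambda^*$. This gives an epimorphism $T^m\to T^n=\Lambda^*\otimes S^1$ whose kernel $K$ is a torus. It is injective on every stabilizer, since the forms at a vertex are a basis. So $K$ acts freely, and $B=Z/K$ is a sphere quotient with an action of $T^n$. Its fixed points correspond to the vertices $u$ of $P$, and the weights at $u$ are $\pm\beta(e)$, $e\in\str u$. In particular $\chi(B)>0$, and $H^{odd}(B;\Q)=0$ by Theorem~\ref{thm:halperin}.

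The epimorphism $\rho$ of Lemma~\ref{lm:lattice} embeds $T$ in $T^n$. The $T$-orbits over the interior of a face $P'$ have dimension equal to the rank of $\rho(\Lambda(P'))$, which is at least $\min\{\dim P',2\}$. Hence $B$ is a $\Q$-GKM$_4$ manifold for $T$, with graph $\Gamma_P$ and labels $\rho(\beta(e))=\alpha(e)$. So $M$ and $B$ have the same labelled graph. The claims follow from Theorems~\ref{thm:gkm} and~\ref{thm:halperin} and the comments after them.
\end{proof}

For the converse we use Grothendieck's purity theorem. A similar use of purity in invariant theory is due to Kac and Watanabe~\cite{ka-wa-82}.

\begin{thm}[{\cite[Exp.~X, \S3]{sga2}}]\label{thm:purity}
Let $W$ be a Noetherian scheme whose local rings are complete intersections, and let $W'\subset W$ be an open subset whose complement has codimension at least three. Then every finite \'etale cover of $W'$ extends to a finite \'etale cover of $W$.
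\end{thm}

\begin{pr}\label{pr:purity}
Let $\Gamma$ be the graph of a simply connected, rationally elliptic $\Q$-GKM$_3$ manifold $M$. Then $X(\Gamma)$ has no connected finite cover of degree greater than one.
\end{pr}
\begin{proof}
We use complex coefficients. Put $R=H^*(BT)$ and $S=H_T^*(\Gamma)$. By Theorem~\ref{thm:gkm} and the graded Nakayama lemma, the presentation of $H^*(M)$ in Theorem~\ref{thm:halperin} lifts to a presentation of the $R$-algebra $S$ with $l$ generators and $l$ relations. Thus $W=\Spec S$ is a complete intersection, finite and flat over $\Spec R=\C^k$. The grading contracts the space of complex points of $W$ to a point, so all finite \'etale covers of $W$ are trivial.

Let $\wt\Gamma$ be the $1$-skeleton of a connected $d$-fold cover of $X(\Gamma)$, with the labels pulled back. Define $\wt S=H_T^*(\wt\Gamma)$ by the divisibility conditions of Theorem~\ref{thm:gkm}. It is a finite $S$-algebra. Let $U\subset\C^k$ be the set of points that annihilate at most two labels at each vertex. Its complement is a finite union of subspaces of codimension three. Let $W'\subset W$ and $\wt W'\subset\Spec\wt S$ be the preimages of $U$.

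Fix a closed point $\xi\in U$. After localizing $R$ at $\xi$, only the edges with $\alpha(e)(\xi)=0$ impose a divisibility condition. By~\eqref{eq:cong}, the components of the spanning subgraph of $\Gamma$ formed by these edges are vertices, edges and $2$-faces. The cover is trivial over each of them, so $\wt S_\xi\cong(S_\xi)^d$ as an $S_\xi$-algebra. Hence $\wt W'\to W'$ is a finite \'etale cover of degree $d$. By Theorem~\ref{thm:purity} it extends to $W$, and so it is trivial.

On the other hand, $\wt S$ is a subring of a finite product of copies of $R$, so $\wt W'$ is a union of copies of $U$, one for each vertex of $\wt\Gamma$. The copies for the two ends of an edge $e$ meet over the non-empty set $U\cap\ker\alpha(e)$. As $\wt\Gamma$ is connected, so is $\wt W'$. Therefore $d=1$.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:A} and~\ref{thm:D}}

\begin{thm}\label{thm:class}
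Let $M$ be a simply connected $\Q$-GKM$_4$ manifold with graph $\Gamma$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $M$ is rationally elliptic;
\item $\Gamma$ has small faces and $X(\Gamma)$ is simply connected;
\item there is a rational homotopy equivalence between $M$ and a sphere quotient that preserves the rational Pontryagin classes.
\end{enumerate}
If $H^{odd}(M;\F_2)=0$, these conditions hold if and only if $\Gamma$ has small faces.
\end{thm}
\begin{proof}
The graph of a rationally elliptic $\Q$-GKM$_3$ manifold has small faces~\cite[\S3]{go-wi-22}. So under $(i)$ the group $\pi_1(X(\Gamma))$ is finite by Proposition~\ref{pr:cover}, and trivial by Proposition~\ref{pr:purity}. Thus $(i)$ implies $(ii)$. By Lemma~\ref{lm:model}, $(ii)$ implies $(iii)$, and $(iii)$ implies $(i)$ because sphere quotients are rationally elliptic.

Suppose that $H^{odd}(M;\F_2)=0$ and that $\Gamma$ has small faces. By Theorem~\ref{thm:twogroup}, $\pi_1(X(\Gamma))$ is a finite $2$-group. By Theorem~\ref{thm:modp}, it has no epimorphism onto $\Z/2$. Hence it is trivial, and $(ii)$ holds.
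\end{proof}

\begin{thm}\label{thm:bott}
Let $M^{2n}$ be a simply connected $\F_2$-GKM$_4$ manifold with an invariant metric such that $\sec\cdot\diam^2\geq-\delta(n)$. Then $M$ is rationally elliptic, and there is a rational homotopy equivalence between $M$ and a sphere quotient that preserves the rational Pontryagin classes.
\end{thm}
\begin{proof}
The graph has small faces by Proposition~\ref{pr:small}, so Theorem~\ref{thm:class} applies.
\end{proof}

\begin{rem}
Simple connectivity of $M$ enters the proof of Theorem~\ref{thm:bott} only in the last sentence of Lemma~\ref{lm:model}. Without it, $M$ still has the rational cohomology ring and the rational Pontryagin classes of a sphere quotient.
\end{rem}

\begin{rem}\label{rem:example}
The group in Theorem~\ref{thm:twogroup} can be non-trivial; compare~\cite[\S6]{go-wi-22}. The quotient of $(S^2)^4$ by the simultaneous antipodal map is a non-negatively curved $\Q$-GKM$_4$ manifold with $\pi_1(X(\Gamma))=\Z/2$. Its Poincar\'e polynomial is $1+6t^4+t^8$. So its cohomology ring is not a complete intersection, which with six generators would have dimension at least $2^6$. This manifold is not simply connected. For a simply connected $\Q$-GKM$_4$ manifold with a metric as in Theorem~\ref{thm:bott} and with $2$-torsion in its cohomology, our results show that rational ellipticity is equivalent to the triviality of the finite $2$-group $\pi_1(X(\Gamma))$. We do not know whether this group is always trivial.
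\end{rem}

\begin{rem}\label{rem:gkm3}
Propositions~\ref{pr:small} and~\ref{pr:purity} and Theorem~\ref{thm:modp} hold for GKM$_3$ manifolds, but Section~\ref{sec:group} needs the GKM$_4$ condition. For instance, the Grassmannian of $2$-planes in $\C^4$ is a non-negatively curved GKM$_3$ manifold for which the relation $\sim$ of Lemma~\ref{lm:types} is not transitive.
\end{rem}

\end{document}
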